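# The sharp minimum-degree bound for rainbow connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected graph with $n$ vertices and minimum degree $\delta$ has rainbow connection number at most $3n/(\delta+1)-1$, and that such a colouring can be found in polynomial time. The best previous bound was $3n/(\delta+1)+3$. The constant $-1$ is optimal, and the result answers a question of Schiermeyer from 2009. For $n\ge 2\delta+2$ we also show that the largest possible rainbow connection number is exactly $3\lfloor n/(\delta+1)\rfloor-1$, for all but $O(\log\delta)$ residues of $n$ modulo $\delta+1$. For large graphs, this determines the optimal constant $C(\varepsilon)$ in a theorem of Chakraborty, Fischer, Matsliah and Yuster whenever $1/\varepsilon$ is not an integer.

## 1. Introduction

Graphs are finite and simple. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. The *rainbow connection number* $\operatorname{rc}(G)$ of a connected graph $G$ is the least number of colours in an edge-colouring in which every two vertices are joined by a rainbow path [6]. Clearly $\operatorname{diam}(G)\le \operatorname{rc}(G)\le |V(G)|-1$.

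### Previous results

Let $G$ be connected, with $n$ vertices and minimum degree at least $\delta$.

- Caro, Lev, Roditty, Tuza and Yuster [3] proved $\operatorname{rc}(G)\le(1+o_\delta(1))\,n\ln\delta/\delta$.
- Chakraborty, Fischer, Matsliah and Yuster [4] proved that $\delta\ge\varepsilon n$ implies $\operatorname{rc}(G)\le C(\varepsilon)$, with a polynomial-time algorithm for fixed $\varepsilon$. Their constant comes from the regularity lemma, and they asked for the correct bound.
- Krivelevich and Yuster [8] proved $\operatorname{rc}(G)<20n/\delta$.
- Schiermeyer [11] proved $\operatorname{rc}(G)<3n/4$ for $\delta=3$. He asked whether $\operatorname{rc}(G)\le 3n/(\delta+1)$ holds for every $\delta$.
- Chandran, Das, Rajendraprasad and Varma [5] proved
$$\operatorname{rc}(G)\le \frac{3n}{\delta+1}+3.$$

To our knowledge, the last of these is the best general bound known. It leaves Schiermeyer's question open for $\delta\ge4$.

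The known lower bound comes from the diameter [3, 7]. Let $M(n,\delta)$ be the maximum of $\operatorname{rc}(G)$ over connected $n$-vertex graphs with minimum degree at least $\delta$. Write
$$n=K(\delta+1)+r,\qquad 0\le r\le\delta .$$
Suppose that $\delta,K,r\ge2$. Take a sequence of $3K$ disjoint cliques whose sizes are $1,\delta,1$, then $K-2$ repetitions of $1,\delta-1,1$, and finally $1,\delta+r-2,1$. Join consecutive cliques completely. This graph has $n$ vertices, minimum degree $\delta$ and diameter $3K-1$. Hence
$$M(n,\delta)\ge 3K-1\qquad(\delta,K,r\ge2). \tag{1}$$

### New results

**Theorem 1.** *Every connected graph $G$ with $n$ vertices and minimum degree at least $\delta\ge1$ satisfies*
$$\operatorname{rc}(G)\le\frac{3n}{\delta+1}-1 .$$
*Such a colouring can be found deterministically in time polynomial in $n$, uniformly in $\delta$.*

This answers Schiermeyer's question affirmatively. It also shows that the classical bound $3n/(\delta+1)-1$ on the diameter [7] holds unchanged for the rainbow connection number.

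For $r=2$, the lower bound (1) equals $3n/(\delta+1)-1-6/(\delta+1)$. So $-1$ cannot be replaced by a smaller absolute constant. Moreover, Theorem 1 gives $M(n,\delta)=3K-1$ whenever $K\ge2$ and $2\le r<(\delta+1)/3$. Our second theorem extends this to almost all residues.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. If $\delta,K\ge2$ and $n=K(\delta+1)+r$ with $0\le r\le\delta-C_0\ln\delta$, then $M(n,\delta)\le 3K-1$. If also $r\ge2$, then*
$$M(n,\delta)=3\left\lfloor\frac{n}{\delta+1}\right\rfloor-1 .$$

The analogous upper bound for $K=1$ is known: $\delta\ge n/2+\log_2n$ implies $\operatorname{rc}(G)\le2$ [3]. In the setting of [4] we obtain the following.

**Corollary 3.** *Let $0<\varepsilon<1$. Every connected $n$-vertex graph with minimum degree at least $\varepsilon n$ has $\operatorname{rc}(G)<3/\varepsilon-1$. If $1/\varepsilon$ is not an integer and $n\ge n_0(\varepsilon)$, then the maximum of $\operatorname{rc}(G)$ over these graphs is exactly $3\lfloor1/\varepsilon\rfloor-1$.*

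*Proof.* Put $\delta=\lceil\varepsilon n\rceil$. The first claim follows from Theorem 1. If $1/\varepsilon$ is not an integer, then $K=\lfloor1/\varepsilon\rfloor$ for large $n$, and $r/\delta$ tends to a limit in $(0,1)$. For $K\ge2$, apply Theorem 2. For $K=1$, use the result of [3] just quoted; $K_n$ minus an edge attains the value $2$. ∎

### Method and notation

The proof of Theorem 1 grows a connected set three vertices at a time, as in [5]. There are two new ingredients. Lemma 5 shows that the growth can stop when up to $\delta$ vertices are still undominated, at a cost of only four extra colours. Lemma 8 lets us choose the size of the starting set modulo 3, which removes the rounding loss.

For Theorem 2 we combine a rainbow tree with a random colouring, as in [4]. Here, however, the random edges reuse colours of the tree.

Throughout, $G=(V,E)$ is connected, has $n$ vertices and has minimum degree at least $\delta$. We write $N(v)$ for the neighbourhood of $v$, and put $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$. A walk whose edges have distinct colours contains a rainbow path between its ends, so it is enough to find such walks.

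## 2. Extending a colouring from a connected set

A nonempty set $D\subseteq V$ is *connected* if $G[D]$ is connected. For such a set put
$$L=L(D)=N[D]\setminus D,\qquad R=R(D)=V\setminus N[D].$$
The *legs* of a vertex of $L$ are its edges to $D$. We use the following result, whose proof in [5] is a polynomial-time construction.

**Lemma 4** (Chandran, Das, Rajendraprasad and Varma [5]). *Let $\delta\ge2$ and let $D$ be connected. If every vertex of $R$ has at least two neighbours in $L$, then $\operatorname{rc}(G)\le\operatorname{rc}(G[D])+6\le|D|+5$.*

We give two conditions under which four extra colours suffice. In both proofs, a spanning tree of $G[D]$ receives $|D|-1$ distinct colours that are used nowhere else. All other edges receive colours from $\{1,2,3,4\}$, arbitrarily where no colour is specified.

A *route* of a vertex $v\notin D$ is a rainbow path from $v$ to $D$ with colours in $\{1,2,3,4\}$. A route is *odd* if its colours lie in $\{1,3\}$, and *even* if they lie in $\{2,4\}$. A vertex with a route is joined to every vertex of $D$ by a rainbow path. Two vertices with colour-disjoint routes are also joined by a rainbow path.

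**Lemma 5.** *Let $\delta\ge3$ and let $D$ be connected. If $|R|\le\delta$, then $\operatorname{rc}(G)\le|D|+3$.*

*Proof.* A vertex of $R$ has at most $\delta-1$ neighbours in $R$ and none in $D$, so it has a neighbour in $L$. Let $A_0\subseteq L$ be inclusion-minimal such that every $u\in R$ has a neighbour in $A_0$. For each $u\in R$ fix such a neighbour $f(u)$. By minimality, each $a\in A_0$ has a neighbour $p(a)\in R$ whose only neighbour in $A_0$ is $a$. The map $p$ is injective.

Among the vertices of $L$ with no neighbour in $A_0\cup R$, choose a maximal independent set $A_1$. Put $A=A_0\cup A_1$ and $B=L\setminus A$. Then every vertex of $B$ has a neighbour in $A\cup R$, and all neighbours of a vertex of $A_1$ lie in $B\cup D$.

Colour the edges as follows. All random choices are uniform and independent.

- At each vertex of $A$, one leg gets colour 1 and any other legs get colour 2.
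- All legs of vertices of $B$ get colour 2.
- The edges $uf(u)$, for $u\in R$, get colour 3.
- All edges between $B$ and $A\cup R$ get colour 4.
- Each remaining edge between $A_0$ and $R$ gets a random colour from $\{3,4\}$.
- Each edge inside $A_0$ or inside $R$ gets a random colour from $\{1,2\}$.

Every vertex of $A\cup R$ has an odd route. Every vertex of $B$ has a route using only colour 2. It also has a route avoiding colour 2: take an edge to $A\cup R$ and continue along an odd route. This handles all pairs containing a vertex of $B\cup D$.

A vertex of $A\cup R$ that has a neighbour in $B$, or has two legs, also has an even route. This handles all pairs containing such a vertex.

Let $W$ be the set of the remaining vertices of $A\cup R$. No vertex of $A_1$ lies in $W$, so $W\subseteq A_0\cup R$. It remains to join the non-adjacent pairs in $W$. Put
$$Q=R\setminus p(A_0),\qquad S=A_0\cup Q,$$
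so that $|S|=|R|\le\delta$. We use two observations.

**(a)** Let $a\in W\cap A_0$. Its only neighbours outside $S$ are $p(a)$ and one vertex of $D$. It therefore has at least $\delta-2$ neighbours in $S\setminus\{a\}$. So it has at most one non-neighbour in $S\setminus\{a\}$, and if it has one then $|S|=\delta$.

**(b)** Let $u\in W\cap R$. All its neighbours lie in $A_0\cup R$. If $u\in p(A_0)$, then it has exactly one neighbour in $A_0$, so it is adjacent to every other vertex of $R$.

*Non-adjacent pairs $a\in W\cap A_0$, $u\in W\cap R$.* If $u\in p(A_0)$, then $a,p(a),u$ is a path by (b). If $u\in Q$, then $a,f(u),u$ is a path by (a). Each of these paths has one edge of colour 3 and one edge of colour 1 or 2. So it is always rainbow.

*Non-adjacent pairs in $W\cap A_0$.* By (a), these pairs are disjoint, so there are at most $\lfloor\delta/2\rfloor$ of them. Also by (a), each pair has $\delta-2$ common neighbours in $S$. On each of the corresponding paths of length two, both colours lie in $\{1,2\}$ or both lie in $\{3,4\}$, and at least one is random. Thus, for a given pair, these paths are rainbow independently with probability $1/2$. The expected number of pairs for which none is rainbow is at most
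$$\lfloor\delta/2\rfloor\,2^{2-\delta}\le 1/2 .$$

*Non-adjacent pairs $u,v\in W\cap R$.* By (b), both vertices lie in $Q$. Put $k=|Q|$. Their neighbourhoods lie in $(A_0\cup R)\setminus\{u,v\}$, which has $2|R|-k-2\le2\delta-k-2$ elements. So they have at least $k+2$ common neighbours, of which at least $k$ differ from $f(u)$ and $f(v)$. The paths of length two through the latter are rainbow independently with probability $1/2$. The expected number of pairs for which none is rainbow is at most
$$\binom k2 2^{-k}\le 3/8 .$$

Since $1/2+3/8<1$, some outcome joins all pairs by rainbow paths. ∎

**Lemma 6.** *Let $\delta\ge2$, let $D$ be connected, and let $s>0$ be real. Suppose that every vertex of $R$ has more than $s$ neighbours in $L$, and every vertex of $L$ has fewer than $s$ neighbours in $R$. Then $\operatorname{rc}(G)\le|D|+3$.*

*Proof.* We first partition $L$ into classes $A$ and $B$ so that each vertex of $R$ has a neighbour in both. This step is the classical 2-colourability of set systems satisfying Hall's condition with strict inequality (cf. [9]), and we include the argument.

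Counting edges gives $|N[S]\cap L|>|S|$ for every nonempty $S\subseteq R$. By Hall's theorem there is an injection $f:R\to L$ with $f(u)$ adjacent to $u$ for all $u$. Let $L'=N[R]\cap L$. Put $L'\setminus f(R)$ into $A$, and set $S=R$. At every stage, the unplaced vertices of $L'$ will be those of $f(S)$.

While $S$ is nonempty, choose $w\in(N[S]\cap L)\setminus f(S)$ and a neighbour $u\in S$ of $w$. The vertex $w$ has already been placed. Put $f(u)$ into the other class, and delete $u$ from $S$. At the end, every vertex of $R$ has neighbours in both classes.

Now place the vertices of $L\setminus L'$ one at a time. Put a vertex into $B$ if it already has a neighbour in $A$, and into $A$ otherwise. Then every vertex of $B$ has a neighbour in $A\cup R$. All neighbours of a vertex of $A\setminus L'$ lie in $B\cup D$. So every vertex of $A$ has a neighbour in $B\cup R$ or has two legs.

Colour the legs as in Lemma 5. Give colour 3 to the edges between $A$ and $R$, and colour 4 to the edges between $B$ and $A\cup R$. Then the following hold.

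- Every vertex of $R$ has both an odd route and an even route.
- Every vertex of $A$ has a route using only colour 1. It also has one avoiding colour 1, with colour sequence $(2)$, $(4,2)$ or $(3,4,2)$.
- Every vertex of $B$ has a route using only colour 2. It also has one avoiding colour 2, with colour sequence $(4,1)$ or $(4,3,1)$.

Hence any two vertices outside $D$ have colour-disjoint routes. ∎

Lemmas 4 and 5 give a bound from an arbitrary starting set.

**Proposition 7.** *If $\delta\ge3$, then for every connected set $D$,*
$$\operatorname{rc}(G)\le|D|+3+3\left\lfloor\frac{|R(D)|}{\delta+1}\right\rfloor .$$

*Proof.* We use induction on $|R|$. If $|R|\le\delta$, apply Lemma 5. So let $|R|\ge\delta+1$. If every vertex of $R$ has at least two neighbours in $L$, apply Lemma 4. Otherwise, by induction, it suffices to find a connected set $D'\supseteq D$ with
$$|D'|\le|D|+3\qquad\text{and}\qquad|R(D')|\le|R|-(\delta+1).$$

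Suppose that some vertex $u$ is at distance exactly 3 from $D$. Then $N[u]\subseteq R$. We obtain $D'$ by adding $u$ and the two inner vertices of a shortest path from $u$ to $D$.

If there is no such vertex, then every vertex of $R$ has a neighbour in $L$. So some $u\in R$ has exactly one neighbour $w$ in $L$. Put $D''=D\cup\{w,u\}$. Since $|N[u]\cap R|\ge\delta$, we have $|R(D'')|\le|R|-\delta$.

If this inequality is strict, take $D'=D''$. Otherwise $R(D'')$ is nonempty. As $G$ is connected, some vertex of $L(D'')$ has a neighbour in $R(D'')$. Adding that vertex to $D''$ gives $D'$. ∎

## 3. Proof of Theorem 1

For $\delta\le2$ the theorem follows from $\operatorname{rc}(G)\le n-1$. Assume that $\delta\ge3$, and put
$$s=\frac{\delta+1}{3},\qquad m=\left\lfloor \frac ns\right\rfloor\ge3 .$$
We must show that $\operatorname{rc}(G)\le m-1$.

Call a connected set $D$ *efficient* if $|N[D]|\ge(|D|+2)s$. Every single vertex is an efficient set.

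**Lemma 8.** *Let $i\in\{1,2\}$. If $G$ has an efficient set of size $i$ but none of size $i+1$, then $\operatorname{rc}(G)\le i+3$.*

*Proof.* We first claim that any two vertices $x,y$ at distance 2 have more than $s$ common neighbours. Their common neighbours form the set $N[x]\cap N[y]$. Let $z$ be one of them.

If $i=1$, then $|N[\{x,z\}]|<4s$ and $|N[x]|\ge3s$, so $|N[z]\setminus N[x]|<s$. Likewise $|N[z]\setminus N[y]|<s$. Hence $|N[x]\cap N[y]|>|N[z]|-2s\ge s$.

If $i=2$, then $|N[x]\cup N[y]|\le|N[\{x,z,y\}]|<5s$. Hence $|N[x]\cap N[y]|>6s-5s=s$. This proves the claim.

Let $D$ be an efficient set of size $i$. Each $w\in L$ has fewer than $s$ neighbours in $R$, because $D\cup\{w\}$ is not efficient.

A vertex at distance 3 from $D$ would be at distance 2 from some $w\in L$, and all their common neighbours would lie in $R$. This contradicts the claim. So every $y\in R$ is at distance 2 from some $x\in D$. The common neighbours of $x$ and $y$ lie in $L$, so $y$ has more than $s$ neighbours in $L$. Now apply Lemma 6. ∎

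### The case $m\ge5$

Choose $i\in\{1,2,3\}$ with $i\equiv m-4\pmod 3$. Then $i\le m-4$.

Suppose that there is no efficient set of size $i$. Then Lemma 8 applies with some $i'<i$, and gives $\operatorname{rc}(G)\le i+2<m-1$.

Otherwise, let $D$ be an efficient set of size $i$. Then
$$|R(D)|<(m+1)s-(i+2)s=\frac{m-1-i}{3}\,(\delta+1).$$
Since $(m-1-i)/3$ is an integer, Proposition 7 gives
$$\operatorname{rc}(G)\le i+3+(m-4-i)=m-1 .$$

### The cases $m=3$ and $m=4$

Colour the edges independently and uniformly with $m-1$ colours. Put $h=n-1-\delta$ and $t=n-2h$. Any two non-adjacent vertices have at least $2\delta-(n-2)=t$ common neighbours. So the probability that no rainbow path joins them is at most $(m-1)^{-t}$. The number of non-adjacent pairs is at most
$$\mu=nh/2=h(t+2h)/2 .$$
By the union bound, we are done if $\mu<(m-1)^t$.

If $m=3$, then $3n<4(n-h)$, that is, $2h<t$. Hence $\mu<t^2/2<2^t$.

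If $m=4$, then $3n<5(n-h)$, that is, $h\le2t-1$. Hence $t\ge1$ and $\mu\le(2t-1)(5t-2)/2$. This is less than $3^t$ for $t=1$ and for all $t\ge4$. If $t\in\{2,3\}$ and $h\le2$, then $\mu\le7<3^t$.

There remains the case $m=4$, $t\in\{2,3\}$, $h\ge3$. Here $\mu\le12$ if $t=2$, and $\mu\le65/2$ if $t=3$. In both cases $\mu<\frac32\cdot3^t$. It therefore suffices to show that a non-adjacent pair $u,v$ fails with probability at most $\frac23\cdot3^{-t}$. This is clear if the pair has more than $t$ common neighbours.

Suppose it has exactly $t$. Then $|N(u)\cup N(v)|\ge2\delta-t=n-2$, so every other vertex is adjacent to $u$ or $v$. Also $\delta=t+h-1\ge t+2$. Hence every common neighbour $w$ has a neighbour $z\notin\{u,v\}$ that is adjacent to exactly one of $u,v$. This gives a $u$–$v$ path of length three with middle edge $wz$. Let $P_1,P_2$ be such paths for two different common neighbours.

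Condition on the colours of the $2t$ edges of the $u$–$v$ paths of length two. Each $P_j$ contains exactly one of these edges, so it is rainbow with probability $2/9$. The middle edge of $P_2$ is not on $P_1$, so both paths are rainbow with probability at most $\frac29\cdot\frac13$. At least one is therefore rainbow with probability at least $\frac49-\frac2{27}>\frac13$. Thus the pair fails with probability at most $\frac23\cdot3^{-t}$, as required.

### The algorithm

Efficient sets of size at most three can be found by exhaustive search. The constructions in Lemmas 4–6 and Proposition 7 take polynomial time. Randomness is used only in Lemma 5 and in the cases $m\in\{3,4\}$.

The exceptional case above has $n\le13$ and can be solved by exhaustive search. In all other cases, each failure event says that none of an explicit family of edge-disjoint paths of length two is rainbow. Its conditional probability under a partial colouring is an explicit product. The method of conditional expectations [1] therefore finds the colouring in deterministic polynomial time. This completes the proof of Theorem 1. ∎

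## 4. Proof of Theorem 2

By (1), only the upper bound needs proof. Put
$$q=3K-1,\qquad g=(K+1)(\delta+1)-n=\delta+1-r,\qquad \lambda=\lceil g/200\rceil .$$
Then $C_0\ln\delta<g\le\delta+1$. By choosing $C_0$ large, we may assume that $g$, $\lambda$ and $\delta$ exceed any given absolute constant.

If some vertex $x$ has $|N[x]|\ge2(\delta+1)$, then Proposition 7 with $D=\{x\}$ gives $\operatorname{rc}(G)\le4+3(K-2)<q$. So assume that $G$ has maximum degree at most $2\delta$.

### Step 1: a tree and a shortest path

**Claim A.** *There are a tree $T\subseteq G$ with at most $3K-3$ edges and a set $X\subseteq V(T)$ such that:*

- **(T1)** *$|N[v]\cap N[X]|\ge g/3$ for every $v\in V$;*
- **(T2)** *at most one pair of vertices of $X$ has distance at least $3K-4$ in $T$.*

*Proof.* Start with $X$ and $T$ consisting of a single vertex. While some vertex is at distance exactly 3 from $X$, add it to $X$, and extend $T$ by at most three edges to a tree containing it. When this first phase ends, $X$ consists of $k$ vertices at pairwise distance at least 3. Their closed neighbourhoods are disjoint, so $k\le K$. Every vertex is now within distance 2 of $X$.

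In the second phase, while some vertex violates (T1), add it to $X$, and extend $T$ by at most two edges to a tree containing it. Each such step enlarges $N[X]$ by more than $\delta+1-g/3$. Let $j$ be the number of these steps, and put $a=K-k$. Then
$$|E(T)|\le3(k-1)+2j=3K-3-(3a-2j).$$

Suppose that $j\ge1$. Then
$$j(\delta+1-g/3)<n-k(\delta+1)=(a+1)(\delta+1)-g,$$
and so
$$a>j-1-\frac{j-3}{3}\cdot\frac{g}{\delta+1}.$$
For $j\le3$ this gives $a\ge j$. For $j>3$ it gives $a>2j/3$, because $g\le\delta+1$. In both cases $3a>2j$, so $T$ has at most $3K-4$ edges. A path of length at least $3K-4$ in $T$ must then be all of $T$, and (T2) follows.

Suppose that $j=0$. Then $T$ has at most $3K-3$ edges. Assume that two different pairs in $X$ have distance at least $3K-4$ in $T$. Each of the two corresponding paths omits at most one edge of $T$. Their symmetric difference is thus a nonempty forest with at most two edges, and its leaves lie in $X$. So two vertices of $X$ are at distance at most 2, a contradiction. ∎

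If a pair as in (T2) exists, call it the *long pair*. Let $P=z_0z_1\dots z_\ell$ be a shortest path in $G$ joining its two vertices. Then $\ell\le3K-3$. Also, $T$ is then a path with at most one extra edge, so $T$ has maximum degree at most 3.

If there is no long pair, let $P$ be empty. In either case, every vertex has at most three neighbours on $P$.

### Step 2: precolouring and a bounded palette

Give the edges of $T$ distinct colours from $I=\{1,\dots,3K-3\}$. Then colour $E(P)\setminus E(T)$ with colours from $I$ so that $P$ is rainbow. This is possible because $\ell\le|I|$. The union $T\cup P$ need not be rainbow. Call the edges outside $T\cup P$ *free*.

**Claim B.** *There is a set $\Gamma\subseteq\{1,\dots,q\}$ with $2\le|\Gamma|\le18$ such that every path $Q$ contained in $T$ or contained in $P$ avoids at least $\min\{4,\,q-|E(Q)|\}$ colours of $\Gamma$.*

*Proof.* Let $F$ be one of the trees $T$ and $P$. Starting from $F$, perform two rounds. In each round, remove three pendant edges from the current tree, or all its pendant edges if there are fewer than three.

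Let $Q$ be a path in $F$. In each round, $Q$ either contains all edges of the current tree or misses an edge removed in that round. Indeed, a path cannot contain three pendant edges of the current tree, and a tree with fewer than three pendant edges is itself a path. It follows that $Q$ misses at least $\min\{2,\,|E(F)|-|E(Q)|\}$ removed edges.

Let $\Gamma_F$ consist of the colours of the removed edges, together with two colours of $I$ not used on $F$ (all such colours if there are fewer than two). Then $|\Gamma_F|\le8$, and $Q$ avoids at least $\min\{2,\,|I|-|E(Q)|\}$ colours of $\Gamma_F$.

Take $\Gamma=\Gamma_T\cup\Gamma_P\cup\{q-1,q\}$, where $\Gamma_P=\emptyset$ if $P$ is empty. Since $|I|=q-2$, the claim follows. ∎

Deleting from $T$ the edges with colours in $\Gamma$ leaves at most 19 components, which we call *pieces*.

### Step 3: fans

For $i\in\{1,2\}$, a *fan of length $i$ at $v$* is a family of $\lambda$ edge-disjoint paths of length $i$ that start at $v$ and use only free edges. Its *ends* are the final vertices of its paths. We also regard the one-vertex path $v$ as the *trivial fan* at $v$, with length 0 and end $v$.

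We now select some fans. All trivial fans count as selected.

**Main fans.** If $v\in V(T)$, its main fan is the trivial one.

Let $v\notin V(T)$. By (T1), $v$ has at least $g/3-4$ neighbours $w\in N[X]\setminus V(P)$. For each of them, take the path $vw$ if $w\in V(T)$, and otherwise take a path $vwx$ with $x\in X$. These paths are edge-disjoint and use only free edges. At least $(g/3-4)/38\ge\lambda$ of them have the same length and end in the same piece. Choose $\lambda$ such paths as the main fan at $v$. The ends of a main fan of length 2 lie in $X$.

**Direct fans.** Let $u,v\notin V(T)$ be distinct non-adjacent vertices with at least $g/3$ common neighbours. Select a fan at $u$ consisting of $\lambda$ paths $uwv$ with $w\notin V(P)$.

**Side fans.** These are defined only if the long pair exists and $\ell\ge3K-4$. Put
$$Z_1=\{z_1,z_4,\dots,z_{3K-5}\},\qquad Z_2=\{z_2,z_5,\dots,z_{3K-4}\}.$$
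Say that a vertex $v\notin V(T)$ *sees* $Z_j$ if $|N[v]\cap N[Z_j]|\ge g/3$. Whenever this holds, we select a fan at $v$ with all its ends in $Z_j$, as follows.

If $v\in Z_j$, take the trivial fan. Otherwise there are at least $g/3-4$ edge-disjoint paths $vwz$ with $w\notin V(P)$ and $z\in Z_j$. Since $P$ is a shortest path, at most two vertices of $Z_j$ are within distance 2 of $v$. Each of them is incident with at most three edges of $T$. So all but at most six of these paths use only free edges, and we choose $\lambda$ of those.

Given a colouring of the free edges from $\Gamma$, call a fan of length $i$ *complete* if every sequence in $\Gamma^i$ is the colour sequence of one of its paths. Trivial fans are always complete.

**Claim C.** *The free edges can be coloured from $\Gamma$ so that every selected fan is complete.*

*Proof.* Colour the free edges independently and uniformly from $\Gamma$. A given fan is incomplete with probability at most
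$$\pi=18^2(1-18^{-2})^{\lambda}\le324\,\delta^{-C_0/64800}.$$
The maximum degree is at most $2\delta$, so there are $O(\delta^2)$ selected fans at each vertex. Fans at vertices at distance more than 4 share no edge. Each bad event is therefore mutually independent of all but at most $d=O(\delta^6)$ others, where the implied constant is absolute. For large $C_0$ we have $e\pi(d+1)\le1$. By the Lovász Local Lemma [1], with positive probability no bad event occurs. ∎

Fix such a colouring. Every edge of $G$ now has a colour in $\{1,\dots,q\}$.

### Step 4: every pair has a rainbow path

We use the following observation.

> $(\ast)$ Take selected fans at $u$ and $v$, of lengths $i$ and $i'$. Suppose that there is a set $\Gamma'\subseteq\Gamma$ of at least $i+i'$ colours such that every end of the first fan is joined to every end of the second by a rainbow path (possibly trivial) avoiding $\Gamma'$. Then $u$ and $v$ are joined by a rainbow path.

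Indeed, by completeness we can choose one path from each fan so that together they use $i+i'$ distinct colours of $\Gamma'$. Joining their ends gives a walk whose edges have distinct colours.

Let $u,v$ be distinct non-adjacent vertices, and let their main fans have lengths $i$ and $i'$. Let $y$ and $y'$ be ends of these two fans. The ends of each main fan lie in a single piece. So the set of colours of $\Gamma$ avoided by the $y$–$y'$ path in $T$ does not depend on the choice of $y$ and $y'$.

If this set has at least $i+i'$ colours, we are done by $(\ast)$. Otherwise, since $i+i'\le4$, Claim B gives
$$\operatorname{dist}_T(y,y')\ge3K-i-i'\qquad\text{for every choice of }y,y'. \tag{2}$$

As $T$ has at most $3K-3$ edges, (2) forces $i+i'\ge3$. If $i+i'=3$, then $T$ is a path and $y,y'$ are its endpoints for every choice. This is impossible, because a fan of length 1 has $\lambda\ge3$ distinct ends.

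Therefore $i=i'=2$. Thus $u,v\notin V(T)$ and $y,y'\in X$. By (2) and (T2), the pair $\{y,y'\}$ is the long pair for every choice. After exchanging $u$ and $v$ if necessary, the only end of the main fan at $u$ is $z_0$, and the only end of the main fan at $v$ is $z_\ell$.

By Claim B, a subpath of $P$ of length at most $3K-5$ avoids at least four colours of $\Gamma$. By $(\ast)$, it is enough to find selected fans at $u$ and $v$ whose ends all lie on one such subpath. If $\ell\le3K-5$, the main fans will do. So assume that $\ell\in\{3K-4,3K-3\}$.

If $|N[u]\cap N[v]|\ge g/3$, then the direct fan from $u$ to $v$ contains a rainbow path. So assume that $|N[u]\cap N[v]|<g/3$.

Let $j\in\{1,2\}$. The $K-1$ vertices of $Z_j$ have disjoint closed neighbourhoods, because $P$ is a shortest path. Hence
$$|N[u]|+|N[v]|+|N[Z_j]|\ge(K+1)(\delta+1)=n+g .$$
The sizes of the three pairwise intersections of these sets therefore sum to at least $g$. Consequently, for each $j$, at least one of $u$ and $v$ sees $Z_j$. There are three cases.

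1. If $v$ sees $Z_1$, use the main fan at $u$ and the side fan from $v$ to $Z_1$. Their ends lie on $z_0\dots z_{3K-5}$.
2. If $u$ sees $Z_2$, use the side fan from $u$ to $Z_2$ and the main fan at $v$. Their ends lie on $z_2\dots z_\ell$.
3. Otherwise $u$ sees $Z_1$ and $v$ sees $Z_2$. Use these two side fans. Their ends lie on $z_1\dots z_{3K-4}$.

Each of these subpaths has length at most $3K-5$. So $u$ and $v$ are joined by a rainbow path, and $\operatorname{rc}(G)\le q=3K-1$. ∎

## 5. Concluding remarks

**The remaining residues.** For $K\ge2$, we have not determined $M(n,\delta)$ exactly when $r\in\{0,1\}$, or when both $r\ge(\delta+1)/3$ and $r>\delta-C_0\ln\delta$. In the latter range, (1) and Theorem 1 give $3K-1\le M(n,\delta)\le3K+1$. For $K=1$, the corresponding range contains the question of whether $\delta\ge n/2$ implies $\operatorname{rc}(G)\le2$, which is open [2].

**Shortest paths.** It was conjectured in [4] that minimum degree $\varepsilon n$ also bounds the number of colours needed to give every pair a rainbow *shortest* path. This fails for every $\varepsilon<1/2$, so Theorem 1 has no such extension.

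To see this, fix $k\ge1$. Choose an integer $a$ with $a/(2a+k)>\varepsilon$, and put $b=2a+k$. Take a clique on $\{c\}\cup(\{1,\dots,b\}\times Y)$, where $Y$ is a large finite set. For each $a$-subset $S$ of $\{1,\dots,b\}$, add a vertex $u_S$ whose neighbourhood is $\{c\}\cup(S\times Y)$. For large $|Y|$ the minimum degree is at least $\varepsilon n$.

If $S$ and $S'$ are disjoint, the only shortest path from $u_S$ to $u_{S'}$ passes through $c$. So the colours of the edges $cu_S$ must form a proper colouring of the Kneser graph on the $a$-subsets of a $b$-set. By Lovász's theorem [10], this requires at least $b-2a+2=k+2$ colours.

## References

[1] N. Alon and J. H. Spencer, *The Probabilistic Method*, 2nd ed., Wiley, 2000.

[2] J. Barát, S. Boyadzhiyska and A. Freschi, Rainbow connecting 2-colorings of super-Dirac graphs, arXiv:2609.11437 (2026).

[3] Y. Caro, A. Lev, Y. Roditty, Z. Tuza and R. Yuster, On rainbow connection, *Electron. J. Combin.* 15 (2008), R57.

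[4] S. Chakraborty, E. Fischer, A. Matsliah and R. Yuster, Hardness and algorithms for rainbow connectivity, *Proc. STACS 2009*, 243–254; arXiv:0902.1255.

[5] L. S. Chandran, A. Das, D. Rajendraprasad and N. M. Varma, Rainbow connection number and connected dominating sets, *J. Graph Theory* 71 (2012), 206–218; arXiv:1010.2296.

[6] G. Chartrand, G. L. Johns, K. A. McKeon and P. Zhang, Rainbow connection in graphs, *Math. Bohem.* 133 (2008), 85–98.

[7] P. Erdős, J. Pach, R. Pollack and Z. Tuza, Radius, diameter, and minimum degree, *J. Combin. Theory Ser. B* 47 (1989), 73–79.

[8] M. Krivelevich and R. Yuster, The rainbow connection of a graph is (at most) reciprocal to its minimum degree, *J. Graph Theory* 63 (2010), 185–191.

[9] L. Lovász, A generalization of Kőnig's theorem, *Acta Math. Acad. Sci. Hungar.* 21 (1970), 443–446.

[10] L. Lovász, Kneser's conjecture, chromatic number, and homotopy, *J. Combin. Theory Ser. A* 25 (1978), 319–324.

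[11] I. Schiermeyer, Rainbow connection in graphs with minimum degree three, *Proc. IWOCA 2009*, Lecture Notes in Comput. Sci. 5874, 432–437.
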